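\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}
\renewcommand{\theequation}{\arabic{section}-\arabic{equation}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\def\R{\mathbb R}
\def\d{\mathrm d}
\def\e{\mathrm e}
\def\O{\mathcal O}
\def\G{\mathcal G}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\date{}

\begin{document}

\begin{center}
{\Large\bf Cauchy-Laguerre two-matrix model:\\[3pt]
a short derivation of the Meijer-G random point field}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}{\bf Abstract}\end{center}
Bertola, Gekhtman and Szmigielski proved that the four correlation kernels of the
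Cauchy-Laguerre two-matrix model converge near the origin, with an error
$\O(n^{-2})$, to the kernels of the Meijer-G random point field. We give a short
proof of this theorem for the whole range of the parameters. One partial fraction
expansion yields the four kernels at finite $n$ together, and no biorthogonal
polynomial is ever computed. The limit follows from the relation
$\Gamma(z+1)=z\Gamma(z)$ and from Stirling's formula with bounded parameters. The
error bound is integrable at the origin, so it also gives the rate $\O(n^{-2})$ for
the joint distribution of the smallest eigenvalues.

\tableofcontents

\section{Introduction}

The Cauchy-Laguerre two-matrix model is the probability measure
\begin{equation}\label{model}
\frac1{\mathcal Z_n}\,
\frac{\det(M_1)^a\det(M_2)^b\,\e^{-\mathrm{Tr}(M_1+M_2)}}{\det(M_1+M_2)^n}\,
\d M_1\,\d M_2,\qquad a,\ b,\ \alpha:=a+b>-1,
\end{equation}
on pairs of positive definite Hermitean $n\times n$ matrices. Its eigenvalues form a
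two-level determinantal random point field \cite{BGS1}, which is described by four
kernels. The main result of \cite{BGS3}, Theorem 2.2 there, identifies the scaling
limit of these kernels at the origin in terms of Meijer-G functions.

The proof in \cite{BGS3} goes through the Cauchy biorthogonal polynomials. They are
first obtained from Jacobi polynomials. Their Cauchy transforms are then computed by
means of incomplete gamma functions and a contour integral that is shown to vanish.
A telescoping identity performs the sum over the degree for each kernel in turn, and
Stirling's formula is applied under the resulting Mellin--Barnes integrals.
Forrester and Li \cite{FL} extend this method to a deformation of the model.
Forrester and Kieburg \cite{FK} rederive the kernels at finite $n$ from averages of
characteristic polynomials. They obtain the polynomial kernel directly as a double
sum; for the others they use the Cauchy transforms of the polynomials, integral
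formul\ae\ for products of G-functions and, for the last kernel, the telescoping
identity. For a chain of three matrices, Bertola and Bothner \cite{BB} use a
Riemann--Hilbert analysis.

The proof given here has three steps:
\begin{enumerate}
\item the generating function of the inverse bimoment matrix is a rational function,
which is recognized from its zeros (Lemma \ref{lemW});
\item one contour integral turns a simple fraction into a weighted monomial or into
its Cauchy transform (Lemma \ref{lemf}), so that this generating function gives all
four kernels in a single computation;
\item a recurrence carries the error $\O(n^{-2})$ from a compact piece of the contour
to the whole of it (Lemma \ref{lemh}). Stirling's expansion is not uniform on an
unbounded contour, and this step supplies the domination that is needed.
\end{enumerate}

The idea of inverting a Cauchy matrix instead of biorthogonalizing is due to Borodin
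\cite{Bor}, who also evaluated the bimoments. The inverse itself is classical
\cite{Sch}, and Lemma \ref{lemW} is its Bezoutian form. Up to gamma factors, the
rational function in that lemma is the value of the telescoping sum in
\cite[Lemma 4.1]{BGS3}; similar integrands are familiar for one-level ensembles, see
\cite{CZ} and the references there. Writing $1/(x+y)$ as a Laplace transform and
$1/(1-u-v)$ as an integral over $(0,1)$ are devices of \cite{BGS3}, as is the choice
of scale. Our contribution lies in steps 2 and 3. No result of \cite{BGS3} is used.

Section \ref{results} contains the statements and Section \ref{appl} an application.
The proofs of the two theorems are in Sections \ref{prelim} and \ref{kernels}, which
do not depend on Section \ref{appl}.

\subsection{Short review of the correlation functions}

We start from the same general fact as \cite{BGS3}. Let $\R_+=(0,\infty)$ and let
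$p_k,q_k$ be polynomials of degree $k$ such that
\begin{equation}\label{biorth}
\int_{\R_+^2}p_k(x)q_\ell(y)\,\frac{x^ay^b\e^{-x-y}}{x+y}\,\d x\,\d y=\delta_{k\ell}.
\end{equation}
Define
\begin{equation}\label{defH}
\begin{aligned}
H^{(n)}_{00}(x,y)&:=x^ay^b\e^{-x-y}\sum_{k=0}^{n-1}p_k(x)q_k(y),\\
H^{(n)}_{10}(x,y)&:=\int_{\R_+}\frac{H^{(n)}_{00}(x',y)}{x+x'}\,\d x',\qquad
H^{(n)}_{01}(x,y):=\int_{\R_+}\frac{H^{(n)}_{00}(x,y')}{y+y'}\,\d y',\\
H^{(n)}_{11}(x,y)&:=\int_{\R_+^2}\frac{H^{(n)}_{00}(x',y')}{(x+x')(y+y')}\,\d x'\d y'
-\frac1{x+y}.
\end{aligned}
\end{equation}
It is shown in \cite{BGS1}, for general weights and by the method of \cite{EM}, that
the correlation function of $k$ eigenvalues $x_i$ of $M_1$ and $\ell$ eigenvalues
$y_j$ of $M_2$ equals
\begin{equation}\label{corr}
\det\left[\begin{array}{c|c}
H^{(n)}_{01}(x_i,x_j)&H^{(n)}_{00}(x_i,y_j)\\[3pt]\hline
\rule{0pt}{14pt}H^{(n)}_{11}(y_i,x_j)&H^{(n)}_{10}(y_i,y_j)
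\end{array}\right]_{(k+\ell)\times(k+\ell)}.
\end{equation}

\section{The kernels at finite $n$ and their limit}\label{results}

Throughout, $\mu,\nu\in\{0,1\}$, $c\in\{a,b\}$ and $c':=\alpha-c$. The assumptions in
\eqref{model} allow us to fix numbers
\begin{equation}\label{sigma}
\sigma_a>\max(0,-a),\qquad \sigma_b>\max(0,-b),\qquad \sigma_a+\sigma_b<1.
\end{equation}
Let $\gamma_c$ be the positively oriented boundary of the half-strip
$S_c:=\{\Re u<\sigma_c,\ |\Im u|<1\}$. With $(z)_n=z(z+1)\cdots(z+n-1)$, put
\[
\Phi_0(u):=\frac1{\Gamma(1-u)},\qquad \Phi_1(u):=\Gamma(u),\qquad
\epsilon_0:=-1,\qquad \epsilon_1:=1,
\]
\begin{equation}\label{defhn}
R_c(u):=\frac{(c'+1-u)_n}{(c+u)_n},\qquad
h^\mu_{c,n}(z):=\int_{\gamma_c}\frac{\d u}{2\pi i}\,\Phi_\mu(u)R_c(u)\,z^{-u},
\qquad z>0.
\end{equation}
All the poles of the integrand lie in $S_c$. The functions $h^0_{c,n}$, $h^1_{c,n}$
are called $H_{c,n}$, $\widetilde H_{c,n}$ in \cite{BGS3}, and the following is
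Theorem 2.1 of that paper.

\begin{theorem}\label{thmfinite}
For $x,y>0$,
\begin{equation}\label{finite}
H^{(n)}_{\mu\nu}(x,y)=\e^{\epsilon_\mu x+\epsilon_\nu y}
\left[\int_0^1h^\mu_{a,n}(tx)\,h^\nu_{b,n}(ty)\,\d t-\frac{\mu\nu}{x+y}\right].
\end{equation}
\end{theorem}

\subsection{Scaling limit}

\begin{definition}[\cite{BGS3}]
The kernels of the Meijer-G random point field are
\begin{equation}\label{defG}
\G_{\mu\nu}(\zeta,\xi):=\int_0^1h^\mu_a(t\zeta)\,h^\nu_b(t\xi)\,\d t
-\frac{\mu\nu}{\zeta+\xi},
\end{equation}
where
\begin{equation}\label{defh}
h^\mu_c(z):=\int_{\gamma_c}\frac{\d u}{2\pi i}\,
\frac{\Phi_\mu(u)\,\Gamma(c+u)}{\Gamma(c'+1-u)}\,z^{-u}
=G^{\mu+1,0}_{0,3}\left(\left.{-\atop c,\,0,\,c-\alpha}\,\right|z\right).
\end{equation}
\end{definition}

In \cite{BGS3} the functions $h^0_c$, $h^1_c$ are called $H_c$, $\widetilde H_c$.
The scale used there is $1/\Lambda$, with
\begin{equation}\label{Lambda}
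\Lambda:=n^2\left(\frac{n+1}{n}\right)^\alpha=n^2+\alpha n+\O(1).
\end{equation}
From now on $L>0$ is arbitrary and $n$ is large. The letter $C$ stands for constants
that depend only on $a,b,\sigma_a,\sigma_b,L$.

\begin{theorem}[Meijer-G random point field]\label{thmmain}
For $0<\zeta,\xi\le L$,
\begin{align}
\left|\frac1\Lambda H^{(n)}_{\mu\nu}\Big(\frac\zeta\Lambda,\frac\xi\Lambda\Big)
-\G_{\mu\nu}(\zeta,\xi)\right|
&\le\frac{C}{n^2}\,\zeta^{-\sigma_a}\xi^{-\sigma_b},\label{main}\\
\left|\G_{\mu\nu}(\zeta,\xi)+\frac{\mu\nu}{\zeta+\xi}\right|
&\le C\,\zeta^{-\sigma_a}\xi^{-\sigma_b}.\label{Gbound}
\end{align}
In particular the four rescaled kernels, and hence all the rescaled correlation
functions \eqref{corr}, converge to those of the Meijer-G random point field,
uniformly for arguments in compact subsets of $\R_+$ and with an error $\O(n^{-2})$.
\end{theorem}

The last sentence is Theorem 2.2 of \cite{BGS3}. The weights in \eqref{main} come out
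of the proof at no extra cost.

\section{Application: the smallest eigenvalues}\label{appl}

Let $\rho_{k,\ell}$ be the determinant \eqref{corr} formed with the kernels
$\G_{\mu\nu}$, and let $x_{\min},y_{\min}$ be the smallest eigenvalues of $M_1,M_2$.

\begin{corollary}\label{corgap}
The spectra of $\Lambda M_1,\Lambda M_2$ converge jointly in law to a two-level random
point field with correlation functions $\rho_{k,\ell}$. Uniformly for $0<s,t\le L$,
\[
\mathbb P_n\Big(x_{\min}>\frac s\Lambda,\ y_{\min}>\frac t\Lambda\Big)
=\sum_{k,\ell\ge0}\frac{(-1)^{k+\ell}}{k!\,\ell!}
\int_{(0,s)^k\times(0,t)^\ell}\rho_{k,\ell}\;+\;\O(n^{-2}).
\]
\end{corollary}

\begin{proof}
Let $\rho^{(n)}_{k,\ell}$ be the correlation functions of the rescaled spectra, let
$m=k+\ell$ and $2\delta=1-\sigma_a-\sigma_b$. In both determinants multiply the entry
of type $\mu\nu$ at $(\zeta,\xi)$ by $\zeta^{\sigma_a+\mu\delta}\xi^{\sigma_b+\nu\delta}$.
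This is a scaling of rows and columns in which each of the $m$ points $z_j$ contributes
the factor $z_j^{1-\delta}$. Since
$\zeta^{\sigma_a+\delta}\xi^{\sigma_b+\delta}\le\zeta+\xi$, Theorem \ref{thmmain} shows
that the new entries are bounded by $C$ and that corresponding entries differ by at
most $Cn^{-2}$. Changing one row at a time and using Hadamard's inequality, we get
\[
|\rho_{k,\ell}|+n^2\,\big|\rho^{(n)}_{k,\ell}-\rho_{k,\ell}\big|
\le C^m m^{m/2}\prod_{j=1}^m z_j^{\delta-1}\qquad\text{on }(0,L]^m.
\]
The right side is integrable, and $\sum_{k,\ell}C^mm^{m/2}/(k!\,\ell!)<\infty$ for
every $C$. Hence, for measurable $\phi,\psi$ supported in $[0,L]$ and bounded by $1$,
\[
\mathbb E\prod_i\big(1+\phi(\Lambda x_i)\big)\prod_j\big(1+\psi(\Lambda y_j)\big)
=\sum_{k,\ell\ge0}\frac1{k!\,\ell!}\int\rho_{k,\ell}\,
\phi^{\otimes k}\otimes\psi^{\otimes\ell}+\O(n^{-2}).
\]
The choice $\phi=-\mathbf 1_{(0,s]}$, $\psi=-\mathbf 1_{(0,t]}$ gives the second claim.
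The mean number of points in $[0,L]$ stays bounded, so the laws of the rescaled spectra
are tight. The last formula gives the Laplace functional of every limit point, and the
first claim follows.
\end{proof}

\section{From the Cauchy matrix to Mellin--Barnes integrals; preliminaries}
\label{prelim}

\subsection{The inverse of the bimoment matrix}

\begin{lemma}\label{lemW}
The matrix $M:=\big[(\alpha+1+i+j)^{-1}\big]_{i,j=0}^{n-1}$ has an inverse $W$, and
\begin{equation}\label{bez}
\sum_{i,j=0}^{n-1}\frac{W_{ij}}{(u+a+i)(v+b+j)}=\frac{R_a(u)R_b(v)-1}{1-u-v}.
\end{equation}
\end{lemma}

\begin{proof}
The polynomial $(b+1-u)_n(a+1-v)_n-(a+u)_n(b+v)_n$ vanishes on the line $u+v=1$. Its
quotient by $1-u-v$ is therefore a polynomial, of degree less than $n$ in each
variable. Partial fractions in $u$ and in $v$ now give \eqref{bez} with \emph{some}
matrix $W$. At the zero $u=b+1+k$ of $R_a$, where $0\le k<n$, this identity reads
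\[
\sum_{j=0}^{n-1}\frac{(MW)_{kj}}{v+b+j}=\frac1{v+b+k}.
\]
Thus $MW$ is the identity matrix.
\end{proof}

\subsection{Weighted monomials and their Cauchy transforms}

We have $|\Phi_\mu(u-1)|=|\Phi_\mu(u)|/|u-1|$. So $\Phi_\mu$ decays factorially along
$\gamma_c$, and also on the segments $\Re u=\frac12-k$, $|\Im u|\le1$, as $k\to\infty$.
The integral over $\gamma_c$ of $\Phi_\mu(u)z^{-u}$ times a rational function without
poles on $\gamma_c$ therefore converges absolutely and can be computed by residues.
For instance,
\begin{equation}\label{exp}
\int_{\gamma_c}\frac{\d u}{2\pi i}\,\Phi_\mu(u)\,z^{-u}=\mu\,\e^{-z}.
\end{equation}
For $p>-1$ and $x>0$ put
\[
f^0_p(x):=\frac{x^p\e^{-x}}{\Gamma(p+1)},\qquad
f^1_p(x):=\int_0^\infty\frac{f^0_p(x')}{x+x'}\,\d x'.
\]

\begin{lemma}\label{lemf}
For $i,j\ge0$ and $p>-\sigma_c$,
\begin{align}
\int_{\R_+^2}\frac{f^0_{a+i}(x)\,f^0_{b+j}(y)}{x+y}\,\d x\,\d y
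&=\frac1{\alpha+1+i+j},\label{bimom}\\
f^\mu_p(x)&=\e^{\epsilon_\mu x}\int_{\gamma_c}\frac{\d u}{2\pi i}\,
\frac{\Phi_\mu(u)\,x^{-u}}{u+p}.\label{MB}
\end{align}
\end{lemma}

\begin{proof}
The Laplace transform of $f^0_p$ is $(1+s)^{-p-1}$. Since
$1/(x+y)=\int_0^\infty\e^{-s(x+y)}\d s$, the left side of \eqref{bimom} equals
$\int_0^\infty(1+s)^{-\alpha-i-j-2}\d s$, which proves \eqref{bimom}. In the same way
\begin{equation}\label{lap}
\e^{-x}f^1_p(x)=\int_1^\infty\e^{-sx}s^{-p-1}\,\d s.
\end{equation}
For $\mu=0$, the integral in \eqref{MB} is the single residue at $u=-p$. For $\mu=1$,
this integral and the one in \eqref{lap} are both holomorphic in $p$ for $-p\in S_c$,
so it suffices to compare them for $-\sigma_c<p<0$. There the sum of the residues is
\[
\Gamma(-p)\,x^p-\sum_{k\ge0}\frac{(-x)^k}{k!\,(k-p)}
=\int_0^\infty\e^{-sx}s^{-p-1}\,\d s-\int_0^1\e^{-sx}s^{-p-1}\,\d s.\qedhere
\]
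\end{proof}

\section{The four kernels}\label{kernels}

\subsection{Finite $n$}

\begin{proof}[Proof of Theorem \ref{thmfinite}]
For $0\le k<n$ write $x^a\e^{-x}p_k(x)=\sum_iP_{ki}f^0_{a+i}(x)$ and
$y^b\e^{-y}q_k(y)=\sum_jQ_{kj}f^0_{b+j}(y)$. By \eqref{bimom}, condition
\eqref{biorth} says that $PMQ^t=1$. As $M$ is symmetric, $P^tQ=W$. The definitions
\eqref{defH} thus become
\[
H^{(n)}_{\mu\nu}(x,y)+\frac{\mu\nu}{x+y}
=\sum_{i,j=0}^{n-1}W_{ij}\,f^\mu_{a+i}(x)\,f^\nu_{b+j}(y).
\]
By \eqref{MB} and \eqref{bez}, the right side is
\[
\e^{\epsilon_\mu x+\epsilon_\nu y}
\int_{\gamma_a}\frac{\d u}{2\pi i}\int_{\gamma_b}\frac{\d v}{2\pi i}\,
\Phi_\mu(u)\Phi_\nu(v)\,x^{-u}y^{-v}\,\frac{R_a(u)R_b(v)-1}{1-u-v}.
\]
On the contours $\Re(u+v)\le\sigma_a+\sigma_b<1$. We may therefore insert
$1/(1-u-v)=\int_0^1t^{-u-v}\d t$ and apply Fubini's theorem. By \eqref{defhn} and
\eqref{exp} the result is
\[
\e^{\epsilon_\mu x+\epsilon_\nu y}\int_0^1
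\Big[h^\mu_{a,n}(tx)\,h^\nu_{b,n}(ty)-\mu\nu\,\e^{-t(x+y)}\Big]\d t.
\]
The last term is present only for $\mu=\nu=1$, and then it contributes
$(1-\e^{x+y})/(x+y)$. This gives \eqref{finite}.
\end{proof}

\subsection{The limit $n\to\infty$}

Put $\kappa_c:=(c'-c+1)/2$, so that $\kappa_a+\kappa_b=1$.

\begin{lemma}\label{lemh}
For $0<z\le L$,
\[
|h^\mu_c(z)|\le Cz^{-\sigma_c},\qquad
\big|\Lambda^{-\kappa_c}h^\mu_{c,n}(z/\Lambda)-h^\mu_c(z)\big|\le Cn^{-2}z^{-\sigma_c}.
\]
\end{lemma}

\begin{proof}
Let $A(u)z^{-u}$ be the integrand in \eqref{defh}. Since $(z)_n=\Gamma(n+z)/\Gamma(z)$,
\[
\Lambda^{-\kappa_c}h^\mu_{c,n}(z/\Lambda)
=\int_{\gamma_c}\frac{\d u}{2\pi i}\,A(u)\,r_n(u)\,z^{-u},\qquad
r_n(u):=\Lambda^{u-\kappa_c}\,\frac{\Gamma(n+c'+1-u)}{\Gamma(n+c+u)}.
\]
Put $D_n:=\Lambda(r_n-1)$ and $m_n:=|A|\,(1+|D_n|)$. Both estimates will follow from
\begin{equation}\label{goal}
\int_{\gamma_c}m_n(u)\,|z^{-u}|\,|\d u|\le Cz^{-\sigma_c}.
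\end{equation}

For bounded complex $\beta,\beta'$, Stirling's formula \cite[\S5.11]{DLMF} gives,
uniformly,
\[
\frac{\Gamma(n+\beta)}{\Gamma(n+\beta')}=n^{\beta-\beta'}
\Big(1+\frac{(\beta-\beta')(\beta+\beta'-1)}{2n}+\O(n^{-2})\Big).
\]
In $r_n$ we have $\beta-\beta'=2(\kappa_c-u)$ and $\beta+\beta'-1=\alpha$, so the term
of order $1/n$ cancels against that of $\Lambda^{u-\kappa_c}$. Hence
$r_n=1+\O(n^{-2})$ on compact sets, and $m_n\le C$ on the part of $\gamma_c$ where
$\Re u\ge\sigma_c-1$.

The rest of $\gamma_c$ is reached by steps $u\mapsto u-1$ along the two rays
$|\Im u|=1$. There $\Gamma(z+1)=z\Gamma(z)$ gives
\begin{align*}
|A(u-1)|&=\frac{|A(u)|}{|(u-1)(c+u-1)(c'+1-u)|}\le\frac{C\,|A(u)|}{|u|^3},\\
r_n(u-1)&=\frac{(n+c'+1-u)(n+c+u-1)}{\Lambda}\,r_n(u)
=\Big(1+\frac{w_n(u)}\Lambda\Big)r_n(u),
\end{align*}
where $w_n(u)=n^2+\alpha n-\Lambda+(c'+1-u)(c+u-1)$. By \eqref{Lambda},
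$1+|w_n(u)|\le C|u|^2$. Now $D_n(u-1)=D_n(u)+w_n(u)r_n(u)$ and $|r_n|\le1+|D_n|$, so
\[
1+|D_n(u-1)|\le C|u|^2\big(1+|D_n(u)|\big),\qquad\text{whence}\qquad
m_n(u-1)\le\frac C{|u|}\,m_n(u).
\]
By iteration, $m_n\le C^{k+1}/k!$ on the part of $\gamma_c$ where
$k\le\sigma_c-\Re u\le k+1$. On that part $|z^{-u}|\le(1+L)^{k+1}z^{-\sigma_c}$.
Summing over $k\ge0$ proves \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmmain}]
As $t^{-\sigma_a-\sigma_b}$ is integrable on $(0,1)$, the first estimate of
Lemma \ref{lemh} gives \eqref{Gbound}. By \eqref{finite} and $\kappa_a+\kappa_b=1$,
\begin{multline*}
\frac1\Lambda H^{(n)}_{\mu\nu}\Big(\frac\zeta\Lambda,\frac\xi\Lambda\Big)\\
=\e^{(\epsilon_\mu\zeta+\epsilon_\nu\xi)/\Lambda}
\left[\int_0^1\Lambda^{-\kappa_a}h^\mu_{a,n}\Big(\frac{t\zeta}\Lambda\Big)\,
\Lambda^{-\kappa_b}h^\nu_{b,n}\Big(\frac{t\xi}\Lambda\Big)\,\d t
-\frac{\mu\nu}{\zeta+\xi}\right].
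\end{multline*}
By Lemma \ref{lemh}, the bracket differs from $\G_{\mu\nu}(\zeta,\xi)$ by at most
$Cn^{-2}\zeta^{-\sigma_a}\xi^{-\sigma_b}$. The exponential is
$1+\O\big((\zeta+\xi)n^{-2}\big)$, and
$(\zeta+\xi)|\G_{\mu\nu}(\zeta,\xi)|\le C\zeta^{-\sigma_a}\xi^{-\sigma_b}$ by
\eqref{Gbound}. This proves \eqref{main}.
\end{proof}

\begin{remark}\rm
If $c>0$, or if $c=\mu=0$, the factor $z^{-\sigma_c}$ in Lemma \ref{lemh} can be
dropped, and with it the corresponding weight in \eqref{main}. Indeed, the vertical
side of $\gamma_c$ may then be moved slightly to the left of the origin. It crosses at
most a simple pole at $u=0$, whose residue does not depend on $z$, and
$r_n(0)=1+\O(n^{-2})$. In these cases the convergence is uniform up to the origin.
\end{remark}

\end{document}
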